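\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{MAGNETOELASTIC LONG-RANGE ORDER IN A TWO-DIMENSIONAL FERROMAGNET
BEYOND THE SPIN-WAVE APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordered phase of a two-dimensional easy-plane ferromagnet with
magnetoelastic (ME) coupling is described with all phonon modes and the
interaction of fluctuations included. The spin-wave approximation fails at
long wavelengths at any $T>0$. The fluctuations split there into two
independent families, each governed by the Kardar--Parisi--Zhang equation.
This gives the spin correlation function and the whole low-field
magnetization curve, with exact amplitudes. Long-range order survives. The
spontaneous moment is a power of the ME constant, and the Curie temperature,
contrary to the spin-wave result, stays finite as this constant tends to zero.
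\end{abstract}
\maketitle

\section{Introduction}

A $2D$ easy-plane magnet with short-range exchange has no spontaneous moment
at $T>0$. Below the Berezinskii--Kosterlitz--Thouless temperature $T_{BKT}$
its correlations decay as a power of distance \cite{bkt}. Weak long-range
forces can restore long-range magnetic order (LMO). Maleev showed this for
dipolar forces \cite{mal}, and Ivanov and Tartakovskaya for the ME
interaction in antiferromagnets \cite{iv}. For the ferromagnet, Mitsay
{\it et al.} \cite{mit} found an ME gap $b_0$ in the magnon spectrum and the
Curie temperature
\begin{equation}
T_c\approx4\pi\alpha\Big[\ln\frac{4\pi\alpha}{\sqrt{b_0(b_0+\beta/2)}}\Big]^{-1},
\label{old}
\end{equation}
where $\alpha$ is the exchange stiffness and $\beta$ the one-ion anisotropy.
This expression vanishes with $b_0$. Dipolar forces were added later
\cite{frid}.

The spin-wave argument treats the quasiparticles as free. However, an
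isotropic solid with a spontaneous shear is soft \cite{gl}, and its
anharmonic terms grow at large scales in dimensions $d\le3$. For nematic
elastomers they have been treated by expansion about $d=3$ \cite{elast},
which is uncontrolled at $d=2$. Exact exponents are known for two related
$2D$ systems with a single soft direction: the smectic, which Golubovi\'c and
Wang mapped onto the Kardar--Parisi--Zhang (KPZ) equation \cite{gw}, and the
dipolar XY ferromagnet, treated by Kashuba \cite{kash} (see also \cite{clt}).
The ME ferromagnet has two soft directions, and they are coupled.

We show that they decouple at large distances, so that the mapping of
\cite{gw} applies to each. We then obtain the correlation function
(\ref{G}), the spontaneous moment (\ref{m}), the magnetization curve
(\ref{eos}), and a Curie temperature (\ref{Tc}) that replaces (\ref{old}).
To our knowledge the curve (\ref{eos}) is new for the systems with one soft
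direction as well. The method is a low-temperature expansion whose singular
terms are summed using exact results on the KPZ equation. The discarded terms
are estimated by power counting. This is a field-theoretic derivation, and we
do not claim a mathematically rigorous proof of LMO.

\section{Model system}

We take the Hamiltonian of \cite{mit}, with spin $S=1$ and easy plane $XOZ$:
\begin{align}
\hat H={}&-\frac12\sum_{n,n'}I(n-n')\vec S_n\vec S_{n'}
+\frac\beta2\sum_n(S^y_n)^2+\lambda\sum_n\sum_{i,j=x,z}S^i_nS^j_nu_{ij}
\nonumber\\
&+\int d^2r\,\frac{E}{2(1-\sigma^2)}
\big[u_{xx}^2+u_{zz}^2+2\sigma u_{xx}u_{zz}+2(1-\sigma)u_{xz}^2\big].
\end{align}
Here $u_{ij}$ is the strain, $E$ is Young's modulus, $\sigma$ is Poisson's
ratio, and $I(k)\simeq I_0-\alpha k^2$. The area per site is unity and no
external stress is applied. As in \cite{mit}, dipolar forces and in-plane
crystal anisotropy are omitted. We assume that $\beta<4I_0$, so that the
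ground state is magnetic, and that $\lambda$ is small.

At $\lambda=0$ and low $T$ the only gapless static variable is the angle
$\theta$ between the moment and the $z$ axis. The tilt out of the plane, the
length of the moment and the nonzero Matsubara components have finite
correlation lengths and can be integrated out. For wave numbers below a
cutoff $\Lambda$ this leaves the energy $\frac\rho2(\nabla\theta)^2$ and the
operators
\begin{gather*}
S^z+iS^x\to m_0e^{i\theta},\qquad
\tfrac12\{S^i,S^j\}\to{\rm const}\cdot\delta_{ij}+\tfrac q2Q_{ij},\\
Q_{zz}=-Q_{xx}=\cos2\theta,\qquad Q_{xz}=\sin2\theta .
\end{gather*}
The parameters $\rho,m_0,q,\Lambda$ depend on $T$ but, to leading order, not
on $\lambda$. Mean-field theory at $T=0$ gives $m_0^2=1-(\beta/4I_0)^2$,
$q=(1-\beta/4I_0)/2$ and $\rho=\alpha m_0^2$.

The static displacements can now be integrated out exactly. Let $\varphi$ be
the angle between $\vec k$ and the $z$ axis. A longitudinal mode has stiffness
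$Ek^2/(1-\sigma^2)$. A transverse mode has stiffness $\mu k^2$, where
$\mu=E/[2(1+\sigma)]$. They couple with strength $\lambda qk/2$ to
\[
\Phi_k=\cos2\varphi\,(\cos2\theta)_k+\sin2\varphi\,(\sin2\theta)_k,\qquad
\Phi'_k=-\sin2\varphi\,(\cos2\theta)_k+\cos2\varphi\,(\sin2\theta)_k,
\]
respectively. Each $k\ne0$ therefore contributes
$-\frac18\lambda^2q^2[(1-\sigma^2)|\Phi_k|^2/E+|\Phi'_k|^2/\mu]$. The uniform
strain contributes $-\frac18\lambda^2q^2(|\Phi_0|^2+|\Phi'_0|^2)/\mu$. Since
$\sum_k(|\Phi_k|^2+|\Phi'_k|^2)$ does not depend on $\theta$, the energy is,
up to a constant,
\begin{equation}
F=\frac\rho2\int d^2r(\nabla\theta)^2+\frac g2\sum_{k\ne0}|\Phi_k|^2,
\qquad g=\frac{\lambda^2q^2(1+\sigma)^2}{4E}.
\label{F}
\end{equation}
An auxiliary field $\chi$, the Airy stress function, makes it local:
\begin{equation}
F=\int d^2r\Big[\frac\rho2(\nabla\theta)^2+\frac{(\nabla^2\chi)^2}{2g}
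+iQ_{ij}\partial_i\partial_j\chi\Big].
\label{Floc}
\end{equation}
It is invariant under joint rotations and reflections of spins and
coordinates. We take $g\ll\rho\Lambda^2$ and use the small parameter
\[
t=T/\rho,\qquad \eta=t/2\pi .
\]

\section{Spectrum of fluctuations}

To linear order $\Phi_k=2\sin2\varphi\,\theta_k$, so that
\begin{equation}
\langle|\theta_k|^2\rangle=\frac{T}{\rho k^2+4g\sin^22\varphi}.
\label{harm}
\end{equation}
The stiffness vanishes along both axes. The gap of \cite{mit} corresponds to
rotating the moment at frozen strain. For $\vec k$ along an axis, a transverse
displacement follows this rotation at no cost. The fluctuations are then
carried by the softened acoustic branch \cite{ts}, which cannot be dropped.

The angular average of $\ln(4\sin^22\varphi)$ is zero. Integrating
(\ref{harm}) over $k<\Lambda$ thus gives
\begin{equation}
\langle\theta^2\rangle=\eta\ln(\Lambda\ell),\qquad \ell=\sqrt{\rho/g}.
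\label{var}
\end{equation}
This is finite, but it is large for small $\lambda$, so its powers must be
summed. With ${\cal Q}=e^{2i\theta}$,
\[
\sum_{k\neq0}|\Phi_k|^2={\rm const}-\tfrac12|{\cal Q}_0|^2
+\tfrac12{\rm Re}\sum_{k\ne0}e^{-4i\varphi}{\cal Q}_k{\cal Q}_{-k}.
\]
In real space the last kernel falls off as $r^{-2}$, has zero angular mean,
and has no contact part. Contractions between the two factors ${\cal Q}$
multiply it by $e^{-4\langle\theta(r)\theta(0)\rangle}\propto r^{4\eta}$, which
causes no short-distance divergence. The cutoff therefore enters only through
the self-contraction $e^{-2\langle\theta^2\rangle}$ of each factor. Normal
ordering replaces $g$ by $g_R=ge^{-4\langle\theta^2\rangle}$ in (\ref{harm})
and (\ref{var}). From now on
\begin{equation}
\ell=\sqrt{\rho/g_R},\qquad g_R=g(\Lambda\ell)^{-4\eta},\qquad
\mbox{that is,}\quad(\Lambda\ell)^{2-4\eta}=\rho\Lambda^2/g .
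\label{ell}
\end{equation}
After the rescaling $r\to\ell r$, $\theta\to\sqrt t\,\theta$, the
normal-ordered theory contains $t$ as its only parameter. The remaining
expansion is in $t$ alone, however small $\lambda$ may be.

\section{Interaction of long-wave fluctuations}

The expansion in $t$ is infrared divergent in two narrow wedges at
$k\ell\ll1$. Wedge 1 is $|k_z|\ll|k_x|$ and wedge 2 is $|k_x|\ll|k_z|$.
Outside them $\Phi_k\simeq2\sin2\varphi\,\theta_k-2\cos2\varphi\,(\theta^2)_k$
is held near zero, so
\begin{equation}
\theta_k=\cot2\varphi\,(\theta^2)_k+\mbox{Gaussian part with variance (\ref{harm})}.
\label{slave}
\end{equation}
The exchange energy of the induced part is of relative order $\theta^2$. For
the wedges we expand (\ref{Floc}):
\begin{equation}
F=\int d^2r\Big[\frac\rho2(\nabla\theta)^2+\frac{(\nabla^2\chi)^2}{2g_R}
+4i\theta\,\partial_x\partial_z\chi
+2i\theta^2(\partial_x^2-\partial_z^2)\chi+\dots\Big].
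\label{cubic}
\end{equation}

Fluctuations cannot close the wedges. By rotational invariance, the effective
potential for uniform $\theta$ and uniform $\partial_i\partial_j\chi$ is
independent of $\theta$ at zero stress. Its $\theta$-dependent term linear in
the stress is proportional to $Q_{ij}\partial_i\partial_j\chi$. Hence no term
$\theta^2$ is generated, and the ratio of the last two coefficients in
(\ref{cubic}) is exact.

\medskip
a). {\it A single wedge.} In wedge 1 the quadratic terms give the scaling
$k_x\sim p$, $k_z\sim p^2$, $\theta\sim p^{1/2}$, $\partial_x^2\chi\sim
p^{3/2}$. A term in the energy density is irrelevant if its order is higher
than $p^3$. Total derivatives drop out, and pure powers of $\theta$ are
forbidden as just shown. Reflections forbid $\theta\partial_x^2\chi$,
$\theta^3\partial_x^2\chi$ and $\partial_x\theta\,\partial_x^2\chi$. The only
anharmonic term left is $\theta^2\partial_x^2\chi$, of order $p^{5/2}$, and it
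is relevant. Putting $\theta=-\partial_xh$ and integrating over $\chi$, we get
\begin{equation}
F_1=\int d^2r\Big\{\frac\rho2(\partial_x^2h)^2
+8g_R\big[\partial_zh-\tfrac12(\partial_xh)^2\big]^2\Big\}.
\label{F1}
\end{equation}
Wedge 2 gives the same functional with $x\leftrightarrow z$ and
$\theta=\partial_zh$.

Following \cite{gw}, define $\xi$ by
\begin{equation}
\partial_zh=\nu\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad \nu=\ell/4 .
\label{kpz}
\end{equation}
The product $[\partial_zh-\frac12(\partial_xh)^2]\partial_x^2h$ is a total
derivative, so $F_1=8g_R\int\xi^2d^2r$. The map $h\to\xi$ is causal in $z$ and
has a constant Jacobian. Thus $\xi$ is white noise of strength $D=T/16g_R$,
and (\ref{kpz}) is the KPZ equation with $z$ as time. Set
\[
A=D/2\nu=t\ell/8,\qquad p_*=A/\nu^2=2t/\ell,\qquad
\omega_*=\nu p_*^2=t^2/\ell .
\]
We use two known properties of the stationary solution of (\ref{kpz}).

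(i) At fixed $z$, the field $\partial_xh$ is Gaussian white noise of strength
$A$, exactly as for the linear equation \cite{hhf}.

(ii) Its correlation function $C(x,z)$ is known for all $z$ \cite{is}. For
$|z|\omega_*\ll1$ it is $A$ times the heat kernel with diffusion constant
$\nu$. For $|z|\omega_*\gg1$,
\begin{equation}
C(x,z)=\frac{A}{(2Az^2)^{1/3}}\,f\Big(\frac{x}{(2Az^2)^{1/3}}\Big),
\label{C}
\end{equation}
where $f$ is the Pr\"ahofer--Spohn function \cite{ps}, with $\int f=1$,
$\int y^2f=0.5105$ and $f(0)\approx0.54$.

Modes of wave number $p$ therefore have amplitude $\theta^2\sim Ap$. The width
of the wedge is $\omega(p)\sim\nu p^2$ for $p\gg p_*$ and $\omega(p)\sim
A^{1/2}p^{3/2}$ for $p\ll p_*$. The terms dropped in (\ref{F1}) are of
relative order $Ap$ and $(\omega/p)^2$. Both are $O(t^2)$ at $p\sim p_*$ and
decrease with $p$.

We also need the spectrum $\Pi(\omega)$ of $\theta^2$ at zero wave number and
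frequency $\omega$. For $\omega\gg\omega_*$ Wick's theorem applies. For
$\omega\ll\omega_*$ we use the fact that $\theta^2/2$ is the current of
$\theta$ in (\ref{kpz}), so that for $z\ne0$
\[
\int dx\,\langle\theta^2(x,z)\,\theta^2(0,0)\rangle_c
=2\,\partial_z^2\int dx\,x^2C(x,z).
\]
The Fourier transform of $|z|^{-2/3}$ is $\sqrt3\,\Gamma(\frac13)|\omega|^{-1/3}$.
The results are
\begin{equation}
\Pi(\omega)=\frac{A^2}{\sqrt{\nu|\omega|}}\quad(\omega\gg\omega_*),\qquad
\Pi(\omega)=3.34\,\frac{A^{5/3}}{|\omega|^{1/3}}\quad(\omega\ll\omega_*),
\label{Pi}
\end{equation}
where $3.34=\frac89\,2^{2/3}\sqrt3\,\Gamma(\frac13)\int y^2f$.

\medskip
b). {\it Coupling of the wedges.} Write $\theta=\theta_1+\theta_2$ and
$\chi=\chi_1+\chi_2$. Up to the interchange $1\leftrightarrow2$, the leading
mixed vertices in (\ref{cubic}) are
\[
V=-4i\theta_1\theta_2\partial_z^2\chi_2,\qquad
V'=2i\theta_2^2\,\partial_x^2\chi_1 .
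\]
The single line from wedge 1 has $k_x=p$ and $k_z\sim\omega(p)\ll p$. In wedge
2 the time is $x$, and the modes of frequency $p$ have $k_z\gg p$. For them
this line is a spatially uniform perturbation that depends on time. The
estimates below resemble those for sound modes in $1D$ hydrodynamics
\cite{spohn}, except that here each wedge has its own time direction.

The vertex $V$ replaces $\partial_x$ by $\partial_x-\theta_1(x)\partial_z$ in
the action of wedge 2. The substitution $z\to z+\int\theta_1dx$ removes it, so
it generates no action for $\theta_1$. Its only effect is to displace the
correlation function of wedge 2 by a random distance, whose variance is $A|x|$
by (i). The squared width of that function is of order
$\max[\nu|x|,(Ax^2)^{2/3}]$. The ratio of the two is at most of order $t$, and
it decays as $|x|^{-1/3}$.

The vertex $V'$ is treated by averaging over wedge 2. The first cumulant
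multiplies a total derivative. The second adds $4\Pi(p)/T$ to the compliance
$1/g_R=32A\nu/T$ of wedge 1. The fluctuations of wedge 1 itself add a term of
order $4\Pi(\omega(p))/T$. By (\ref{Pi}), the relative correction is
\begin{equation}
\frac{\Pi(p)}{8A\nu+\Pi(\omega(p))}\sim
\begin{cases}
t\,(\nu p)^{-1/2},& p>p_*,\\
t^{1/2},&\omega_*<p<p_*,\\
(Ap)^{1/6},& p<\omega_* .
\end{cases}
\label{ratio}
\end{equation}
It never exceeds the order $t^{1/2}$, and it vanishes as $p\to0$.

For the higher cumulants, note that the typical stress in wedge 1 is
$\partial_x^2\chi_1\sim Tp^{3/2}A^{-1/2}$. The integral of $\theta_2^2$ over
the correlation area of a mode of frequency $p$ is of order $A/p$. Each
further insertion of $V'$ therefore costs a factor $(Ap)^{1/2}\lesssim
t^{1/2}$. The same factor measures the action of $V'$ on wedge 2. Vertices
with more powers of $\theta$ cost further factors of $(Ap)^{1/2}$.

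All mixed terms are thus irrelevant, and $\theta_1$ and $\theta_2$ become
independent at large distances. What remains of their coupling is a relative
change in $A$ of order at most $t^{1/2}\ln(1/t)$. The logarithm allows for
accumulation over the middle interval of (\ref{ratio}).

\medskip
c). {\it Order and correlations.} By (i), the modes of a wedge with wave
number below $p$ contribute exactly $Ap/\pi$ to $\langle\theta^2\rangle$. This
equals the harmonic value. The interaction moves spectral weight across the
wedge but does not change its total. The whole strongly coupled region $p<p_*$
contributes $O(t^2)$, and the induced part (\ref{slave}) is also integrable.
So $\langle\theta^2\rangle$ stays finite, and (\ref{var}) and (\ref{ell}) give
the spontaneous moment
\begin{equation}
m=m_0e^{-\langle\theta^2\rangle/2}[1+O(t^2)]
=m_0\Big(\frac{g}{\rho\Lambda^2}\Big)^{\eta/(4-8\eta)}[1+O(t^2)] .
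\label{m}
\end{equation}
The error is uniform in $\lambda$. In particular
$m\propto|\lambda|^{\eta/(2-4\eta)}$.

The transverse correlations are concentrated on two perpendicular ridges,
where
\begin{equation}
\langle S^x(\vec r)S^x(0)\rangle=m^2\,[C(x,z)+C(z,x)] .
\label{G}
\end{equation}
Along either axis they decay as $f(0)m^2(A^2/2r^2)^{1/3}$ for $r\gg\ell/t^2$,
instead of the harmonic $r^{-1/2}$. Outside the wedges, (\ref{slave}) gives
\begin{equation}
\langle|\theta_k|^2\rangle\simeq\frac{T}{4g_R\sin^22\varphi}
+\cot^22\varphi\,[\Pi(k_x)+\Pi(k_z)] .
\label{chi}
\end{equation}
The static susceptibility therefore diverges as $k^{-1/3}$ in a generic
direction, where the harmonic theory predicts a finite limit.

\section{The magnetization curve}

Apply a field $H$ along $z$, with $mH\ll g_R$. It adds $\frac12mH\theta^2$ to
the energy density of each wedge. The coefficient is fixed by the energy
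$-mH\cos\theta$ of a uniform rotation. Put $s=mH/T$ and take the system
periodic in $x$, with period $L_x$ and area $\Omega$.

By (\ref{kpz}), $\int\partial_zh=\frac12\int\theta^2+\int\xi$. The uniform part
of $\xi$ is independent of $\theta$. The free energy per unit area that the
field adds to one wedge is therefore
\begin{equation}
\frac{f_1}T=-\frac1\Omega\ln\big\langle e^{-\frac s2\int\theta^2}\big\rangle
=\frac{Ds^2}2-\frac1\Omega\ln\big\langle e^{-s\int\partial_zh}\big\rangle .
\label{f1}
\end{equation}
The function $Z=e^{h/2\nu}$ obeys the stochastic heat equation in the time
$2\nu z$, with noise strength $c=D/8\nu^3=t/2\ell$. The difference between $h$
and its average over $x$ is stationary. Hence the last average in (\ref{f1})
grows like $\langle Z^n\rangle$ with the negative replica number
\[
n=-2\nu sL_x .
\]
Write $\langle Z^n\rangle\sim\exp(2\nu c^2z\,{\cal G})$ and $L=cL_x$. We need
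${\cal G}$ as $L\to\infty$ at fixed $n/L<0$.

For integer $n$, the Bethe ansatz \cite{bd} gives ${\cal G}=\frac12\sum_jv_j^2$,
where
\[
e^{Lv_j}=-\frac{R(v_j+1)}{R(v_j-1)},\qquad
R(v)=\prod_j(v-v_j)=v^n(1-{\cal G}/v^2+\dots).
\]
Brunet and Derrida continued this solution to noninteger $n$ \cite{bd}. We use
the form of the continuation developed by Prolhac \cite{prol} and by
Barraquand and Le Doussal \cite{bld}, and recall it for the ring. One takes
$R$ entire, with the same expansion at large $v$ in the right half-plane, and
requires
\begin{equation}
R(\tfrac12+v)R(\tfrac12-v)-R(-\tfrac12+v)R(-\tfrac12-v)=\zeta e^{Lv^2/2}
\label{wr}
\end{equation}
with a constant $\zeta$. Setting $v=v_j\pm\frac12$ and dividing the two
relations gives back the Bethe equations.

On the branch that starts from $R=1$ at $n=0$, the function
$\phi(v)=\ln[R(v+\frac12)/R(v-\frac12)]$ is analytic for ${\rm Re}\,v\ge0$.
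With $X(y)=-2\,{\rm Re}\,\phi(iy)$,
\[
\phi(v)=-\int\frac{dy}{2\pi}\frac{X(y)}{v-iy}
=\frac nv+\frac{n/12+2{\cal G}}{v^3}+\dots
\]
Comparing coefficients gives
\begin{equation}
n=-\int\frac{dy}{2\pi}X,\qquad
{\cal G}=-\frac n{24}+\int\frac{dy}{4\pi}\,y^2X .
\label{nG}
\end{equation}
Next, $\ln R(\frac12+v)={\rm const}-\sum_{j\ge1}\phi(v+j)$, and this sum
produces the digamma function $\psi$. Dividing (\ref{wr}) by its first term at
$v=iy$, we find for $n<0$
\begin{equation}
\ln(e^{X}-1)={\rm const}-\frac{Ly^2}2+KX,\qquad
KX(y)=\int\frac{dy'}\pi\,{\rm Re}\,\psi(1+iy-iy')X(y').
\label{X}
\end{equation}
As a check, expansion of (\ref{nG}) and (\ref{X}) in $n$ gives
\[
{\cal G}=-n\Big(\frac1{24}+\frac1{2L}\Big)
+\frac{n^2}{2L^2}\int_0^\infty d\omega\,\omega^2\coth\frac\omega2\,
e^{-\omega^2/L}+\dots,
\]
in agreement with Eq.~(49) of \cite{bd}.

The Fourier symbol of $-K$ is $1/(e^{|\omega|}-1)>0$, and $\ln(e^X-1)$ is
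increasing. At fixed $n$, Eq.~(\ref{X}) is therefore the condition for the
minimum of a strictly convex functional. Its solution is unique and can be
followed to any $n<0$.

Now put $X=L\epsilon/2$ and let $L\to\infty$. Equation (\ref{X}) becomes
\begin{equation}
\epsilon(y)=\max\{0,\;\epsilon_0-y^2+K\epsilon(y)\},\qquad
N=\int\epsilon\,dy,\qquad P=\int y^2\epsilon\,dy .
\label{eps}
\end{equation}
Eliminating the constant $\epsilon_0$ defines a function $P(N)$ with no
parameters. From (\ref{nG}), $n/L=-N/4\pi$ and ${\cal G}/L=N/96\pi+P/8\pi$.
Substitution into (\ref{f1}) gives $N=8\pi\nu s/c$ and
\[
f_1=\frac{T\nu c^3}{4\pi}\Big[\frac{N^2}{4\pi}-P(N)\Big]
+\mbox{term linear in }H .
\]
The linear term belongs to the spontaneous moment, because $P'(0)=0$ (see
below). We add the two wedges, differentiate with respect to $H$, and use
$4\nu^2c^2=t^2/16$:
\begin{equation}
\frac{m(H)-m}{m}=\frac{t^2}{16}\Big[P'(N)-\frac N{2\pi}\Big],\qquad
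N=\frac{4\pi mH}{g_Rt^2}.
\label{eos}
\end{equation}
Equations (\ref{eps}) and (\ref{eos}) give the magnetization curve for every
$N$, in the limit $t\ll1$, $mH\ll g_R$. There are two limiting cases.

\medskip
a). {\it Weak field, $N\ll1$.} The support of $\epsilon$ is short, and
$K\epsilon$ is constant on it up to relative order $N$. Then
$\epsilon=b^2-y^2$ for $|y|<b$, so $N=4b^3/3$ and $P=4b^5/15$. Hence
$P'=\frac13(3N/4)^{2/3}$ and
\begin{equation}
\frac{m(H)-m}{m}=\Big(\frac{\pi^2}{3}\Big)^{1/3}
\Big(\frac{A^2mH}{T}\Big)^{2/3}.
\label{23}
\end{equation}
The exponent is the one implied by KPZ scaling \cite{gw,kash}. The length
$\nu$ has cancelled, as universality requires. The same $P(N)$ follows from
the large-argument limit of the Derrida--Lebowitz function, Eqs.~(68) and (69)
of \cite{bd}. The length $A$ also fixes (\ref{G}), so the correlations
determine the amplitude of (\ref{23}) with no free parameter.

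\medskip
b). {\it Stronger field, $N\gg1$.} The solution of (\ref{eps}) minimizes
$\frac12\int\epsilon(1-K)\epsilon+a\int y^2\epsilon$ at $a=1$ and fixed $N$,
and $P$ is the derivative of the minimum with respect to $a$. The symbol of
$1-K$ is $1/|\omega|+\frac12+\dots$ Its first term gives
$\epsilon=2a\sqrt{b^2-y^2}$ with $N=\pi ab^2$. Its second term adds
$\frac14\int\epsilon^2=\frac43a^{1/2}(N/\pi)^{3/2}$ to the minimum. Hence
$P\simeq N^2/4\pi+\frac23(N/\pi)^{3/2}$ and
\begin{equation}
\frac{m(H)-m}{m}=\frac{t}{8\pi}\sqrt{\frac{mH}{g_R}} .
\end{equation}
The same result follows directly from (\ref{harm}) when $mH$ is added to the
denominator. This independently checks the normalization of (\ref{eos}).

\section{The critical temperature}

So far $\theta$ has been treated as smooth, so defects remain to be
considered. The ME energy in (\ref{F}) is nonnegative. A vortex pair of size
$r$ therefore costs at least its exchange energy $2\pi\rho\ln(\Lambda r)$, and
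vortices stay bound for small $t$. A twin wall with a jump of $\theta$ of
order unity has tension of order $\rho/\ell$ and entropy per unit length of
order $1/\ell$. Such walls have weight $e^{-{\rm const}/t}$. Walls with small
jumps are the shocks of (\ref{kpz}) and are already included.

Every condition used in deriving (\ref{m}) is thus a condition on $t$ alone.
There is a number $t_0$, independent of $\lambda$, such that LMO exists
whenever $T<t_0\rho(T)$. Let $T_0$ be the temperature at which equality holds.

At fixed $T>T_{BKT}$, the magnet without ME coupling has a finite quadrupolar
susceptibility. The phonon-mediated interaction is bounded by a constant times
$\lambda^2/E$, so it cannot order the magnet when $\lambda$ is small enough.
Therefore
\begin{equation}
0<T_0\le\lim_{\lambda\to0}T_c\le T_{BKT}.
\label{bounds}
\end{equation}

For small anisotropy, $\beta\ll I_0$, the two bounds coincide to logarithmic
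accuracy. In this case $\rho(T)\simeq\alpha-(T/4\pi)\ln(\alpha/\beta)$
\cite{ik}, so a given value of $t$ is reached at
$T=4\pi\alpha/[\ln(\alpha/\beta)+4\pi/t]$. The bounds correspond to $t=t_0$
and $t=\pi/2$. Hence
\begin{equation}
T_c\simeq\frac{4\pi\alpha}{\ln(\alpha/\beta)}\qquad
(\lambda\to0,\ \beta\ll I_0).
\label{Tc}
\end{equation}
The ME constant has dropped out, and $T_c$ does not vanish as (\ref{old})
predicts. Equation (\ref{old}) comes from requiring the fluctuations to be of
order unity. In-plane fluctuations of that size only reduce the moment by the
factor in (\ref{m}). They do not destroy it.

By (\ref{ell}), the coupling $g$ has scaling dimension $2-4\eta\ge1$ at all
$T\le T_{BKT}$. We therefore expect the upper bound in (\ref{bounds}) to be
attained, as has been argued for dipolar forces \cite{ms}. Our expansion does
not establish this for $t_0<t<\pi/2$, nor does it determine the nature of the
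transition.

\section{Conclusion}

The ME interaction stabilizes LMO in a $2D$ easy-plane ferromagnet even when
the soft phonons and the interaction of fluctuations are included. The ordered
phase has no gap in its static response and is described by two independent
KPZ fields. Its moment, correlation function and magnetization curve are given
by (\ref{m}), (\ref{G}) and (\ref{eos}). The ME constant sets the size of the
moment, while at weak coupling the Curie temperature is set by the exchange
and the one-ion anisotropy.

A weak in-plane anisotropy, omitted here, adds its curvature to $mH$ in
(\ref{eos}) and limits the range of the power laws. The functional (\ref{F})
also describes easy-plane antiferromagnets, with $H$ a staggered field. The
contribution of one wedge to (\ref{eos}) gives the corresponding curve for the
$2D$ smectic without dislocations \cite{gw}.

\end{document}
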